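\documentclass[11pt,fleqn]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\para[1]{\par\medskip\noindent\refstepcounter{para}%
  \textbf{\thepara. #1.}\ }
\swapnumbers
\newtheorem{Theorem}[para]{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Lemma*}{Lemma}
\newtheorem*{Proposition*}{Proposition}
\newtheorem*{Corollary*}{Corollary}
\newtheorem*{Definition*}{Definition}
\theoremstyle{definition}
\newtheorem*{Example*}{Example}
\newtheorem{Remark}[para]{Remark}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\g{\mathfrak g}
\newcommand\gl{\mathfrak{gl}}
\newcommand\so{\mathfrak{so}}
\newcommand\V{\mathcal V}
\newcommand\LL{\mathcal L}
\newcommand\B{\mathcal B}
\newcommand\N{\mathcal N}
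\newcommand\G{\mathcal G}
\newcommand\ot{\otimes}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\End{End}

\title{Universal Gelfand-Tsetlin modules over $\gl(n)$ and $\so(n)$\\
and optimal multiplicity bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ram\'irez and Zadunaisky attached a Gelfand-Tsetlin module to every character
of the Gelfand-Tsetlin subalgebra of $U(\gl(n))$, computed its multiplicities,
and predicted that it is universal. We prove this multiplicity formula, together
with universality, for arbitrary characters of both $\gl(n)$ and $\so(n)$. We
then find the optimal bound for the multiplicities of simple $\so(n)$-modules in
every integrality class of characters. Unlike the bound for $\gl(n)$, it is in
general smaller than the multiplicity in the universal module, by a power of $2$
which we compute. We also show that $U(\so(n))$ is free over its Gelfand-Tsetlin
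subalgebra, and that for $n\geq 4$ it is not a Galois order over it, contrary to
a conjecture of Disch.
\end{abstract}
\noindent\textbf{MSC 2020 Classification:} 17B10, 17B35.\\
\noindent\textbf{Keywords:} Gelfand-Tsetlin modules, orthogonal Lie algebras,
singular tableaux, Galois orders.

\section{Introduction}
In two notes from 1950 \cite{GT1,GT2}, Gelfand and Tsetlin gave bases for the
finite dimensional irreducible representations of $\gl(n,\CC)$ and $\so(n,\CC)$,
with formulas for the action of a set of generators. Both constructions rest on
a chain $\g_1\subset\dots\subset\g_n$ with multiplicity free branching. The
centers of the algebras $U(\g_k)$ generate a commutative subalgebra $\Gamma$ of
$U=U(\g_n)$. A character $\chi_v$ of $\Gamma$ is recorded by a \emph{tableau}
$v$, an array of complex numbers whose $k$-th row is an infinitesimal character
of $\g_k$. Finitely generated $U$-modules on which $\Gamma$ acts locally
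finitely are called \emph{Gelfand-Tsetlin modules}, or GT modules. When the
integer translates of $v$ avoid the poles of the formulas, the formulas
themselves define a GT module. The difficulty lies with the remaining,
\emph{singular}, tableaux.

For $\gl(n)$ the theory is well developed. Generic modules go back to
\cite{DFO}. Ovsienko proved that $U$ is free over $\Gamma$ and that each
character occurs in finitely many simple modules \cite{Ov02,Ov03}, and Futorny
and Ovsienko bounded the multiplicities \cite{FO14}. After the $1$-singular case
was treated in \cite{FGR}, Ram\'irez and Zadunaisky \cite{RZ} built a module
$V(T(v))$ for every $v$ and found its multiplicities; see also \cite{EMV}. They
expected every simple GT module with $\chi_v$ in its support to be a subquotient
of $V(T(v))$, and this universality is stated as a conjecture in \cite{FGRZ}.
That article also shows that the largest multiplicity of $V(T(v))$ is always
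attained by a simple module. The simple modules were classified by means of KLRW
algebras in \cite{KTWWY,Web,SW}.

Much less is known for $\so(n)$. Generic modules were constructed by Mazorchuk
\cite{Maz} and Disch \cite{Dis}, and we know of no construction or multiplicity
bound for arbitrary characters. Disch conjectured that $U(\so(n))$ is a Galois
order, which would bring it within the framework used for $\gl(n)$. On the
geometric side, Colarusso and Evens \cite{CE} proved that the Kostant-Wallach
map of $\so(n)$ is surjective and that the map given by the last two terms of
the chain is flat.

Our first aim is to prove the theorem of \cite{RZ}, together with universality,
for both chains at once. Let $Z$ be the group of integer tableaux with zero top
row, and let $M(v)=U/U\ker\chi_v$. Theorem \ref{T:universal} states that for
\emph{every} $v$ the module $M(v)$ has finite length, that the multiplicity of
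$\chi$ in it is the number of tableaux in $v+Z$ with character $\chi$, and that
its composition factors are exactly the simple GT modules whose support meets
$\{\chi_{v+z}\mid z\in Z\}$. For $\gl(n)$ the module $V(T(v))$ has the same
composition factors as $M(v)$, with the same multiplicities, so it is universal.

Our second aim is the optimal bound for simple $\so(n)$-modules, where the
analogue of the theorem of \cite{FGRZ} turns out to be false. Group the entries
of each row of $v$ below the top one into classes $C$, according to their values
modulo $\ZZ$ and up to sign. Theorem \ref{T:optimal} states that, as $L$ runs
over the simple GT modules and $w$ over the tableaux congruent to $v$ modulo
integers,
\[
  \max \dim L[\chi_w] = 2^{\alpha(v)}\prod_C |C|!\,,
\]
where $\alpha(v)$ is the independence number of an explicit bipartite graph. In
particular the optimal bound over all characters is the product $Q_n$ of the
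orders of the Weyl groups of $\so(2),\dots,\so(n-1)$. Over integral characters
it is $Q_n/2^{\binom m2}$, with $m=\lfloor (n-1)/2\rfloor$.

We follow \cite{Zad,RZ} in regarding singular modules as fibers of lattices in
one big module over a field of functions. The lattices of \cite{RZ} come from an
equivariant form of that module, and we show that for $\so(n)$ with $n\geq4$
such a form does not exist; this disproves Disch's conjecture for these
algebras. Our lattice is $U$ itself, which we prove to be free over $\Gamma$ by
an isotropy argument of the kind familiar from Springer theory \cite{CG}. As in
Brauer's theory of decomposition numbers, all lattices have fibers with the same
composition factors, and this gives universality. The upper bound for simple
modules comes from deforming $v$ inside a subspace along which the big module
splits. The lower bound comes from divided differences, which play a similar
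role for $\gl(n)$ in \cite{EMV,FGRZ,Web}.

For $\gl(n)$, the structure of $M(v)$ is studied in \cite{FO14,Web}, and
universality can also be extracted from the KLRW description, notably from the
theorem of Silverthorne and Webster \cite{SW} that every simple GT module is
canonical. In that case our contribution is a short direct proof. The
obstruction for $\so(n)$ is in line with the absence of Hessenberg sections
found in \cite{CE}, and with the behavior of Coulomb branches of noncotangent
type \cite{BDFRT,Tel}. Related recent work treats quantized Coulomb branches of
orthosymplectic quivers \cite{SSuX} and integral weight modules over truncated
shifted iYangians \cite{SSoX}; we make no use of it. We do not classify the
simple GT modules of $\so(n)$.

\bigskip

Section \ref{S:prelim} fixes notation and contains two elementary lemmas.
Section \ref{S:GT} introduces the big module and discusses Galois orders.
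Freeness is proved in section \ref{S:free}, and the universal modules are
studied in section \ref{S:singular}. Section \ref{S:bounds} is devoted to the
optimal bound.

\section{Preliminaries}\label{S:prelim}

\para{Tableaux}\label{tableaux}
Fix $n\geq3$. In the \emph{linear case} $\g_k=\gl(k,\CC)$, and in the
\emph{orthogonal case} $\g_k=\so(k,\CC)$ is the algebra of antisymmetric
matrices. Each $\g_k$ is the top left corner of $\g_{k+1}$. Let $r_k$ be the
rank of $\g_k$, equal to $k$ or $\lfloor k/2\rfloor$, and let $W_k$ be its Weyl
group. In the orthogonal case $W_k$ consists of the signed permutations of $r_k$
letters, with an even number of sign changes if $k$ is even.

A \emph{position} is a pair $(k,i)$ with $1\leq k\leq n$ and $1\leq i\leq r_k$,
and a \emph{tableau} is a complex valued function $v=(v_{k,i})$ on positions.
The groups $W=\prod_{k\leq n}W_k$ and $W'=\prod_{k<n}W_k$ act on tableaux row by
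row. A tableau is \emph{regular} if its stabilizer in $W'$ is trivial. We write
$Z$ for the group of integer tableaux whose $n$-th row is zero. Its standard
basis vectors $\delta^{k,j}$ and their negatives are called \emph{steps}. Put
\[
  W_v=\{\tau\in W'\mid \tau v-v\in Z\}.
\]
Two elements of $v+Z$ are conjugate under $W$ if and only if they are conjugate
under $W_v$.

Let $\Lambda=\CC[x_{k,i}]$ be the ring of polynomial functions on tableaux,
$\Lambda_v$ its local ring at $v$, $F$ its field of fractions, and $K=F^W$.

\para{Steps from a regular tableau}\label{L:steps}
In the orthogonal case a tableau is regular exactly when, in each row below the
top one, the entries have distinct squares and are nonzero if the row is odd.
The next lemma holds for tableaux with entries in any field containing $\CC$.

\begin{Lemma*}
In the orthogonal case, let $y$ be regular and let $\delta\neq\delta'$ be steps
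in the same row $k$. Then $y+\delta$ and $y+\delta'$ are not $W$-conjugate.
\end{Lemma*}
\begin{proof}
The orbit determines the multiset of squares of the entries of row $k$, and for
even $k$ also the product of these entries. The step $\pm\delta^{k,j}$ replaces
$y_{k,j}^2$ by $(y_{k,j}\pm1)^2$. If the multiset does not change then
$y_{k,j}=\mp\frac12$, which holds for at most one step. If it changes, the
element removed determines $j$, and the element added determines the sign unless
$y_{k,j}=0$. In that case $k$ is even, and the two signs give opposite nonzero
products.
\end{proof}

\para{Divided differences}\label{L:dd}
Let $P$ be a finite Coxeter group acting on the space of tableaux as an affine
reflection group that fixes a point $w$. For a simple reflection $s$, let
$\ell_s$ be an affine equation of its mirror, and put
$\partial_sf=(f-sf)/\ell_s$.

\begin{Lemma*}
Let $N\neq0$ be a finite dimensional $\Lambda_w$-module. Suppose that for each
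simple reflection $s$ there is $X_s\in\End_\CC(N)$ with
$X_sf-(sf)X_s=\partial_sf$ for all $f\in\Lambda_w$. Then $\dim N\geq|P|$.
\end{Lemma*}
\begin{proof}
The $X_s$ commute with $P$-invariant functions, so we may replace $N$ by the
nonzero subspace killed by the invariants that vanish at $w$. Then $N$ is a
module over the coinvariant algebra $H$ of $P$. Recall that $\dim H=|P|$, that
the socle of $H$ is spanned by the product $\Delta$ of the positive roots, and
that a suitable composite of the $\partial_s$ sends $\Delta$ to a nonzero
constant \cite[Ch.~IV]{Hil}.

The operator $\sigma=1-\ell_sX_s$ satisfies $\sigma f=(sf)\sigma$ and
$\sigma^2=1-\ell_s^2X_s^2$. It is invertible, because $\ell_s^2$ is nilpotent
and commutes with $X_s$. Hence the annihilator of $N$ in $H$ is stable under
$s$, and by the hypothesis it is then stable under $\partial_s$. So it does not
contain $\Delta$. Any vector not killed by $\Delta$ generates a copy of $H$.
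\end{proof}

\section{Gelfand-Tsetlin modules}\label{S:GT}

\para{Characters and traces}\label{traces}
Let $U=U(\g_n)$, let $\Gamma_k$ be the center of $U(\g_k)$, and let $\Gamma$ be
the algebra generated by all the $\Gamma_k$. The Harish-Chandra isomorphisms
identify $\Gamma_k$ with the $W_k$-invariant polynomials in row $k$, and
$\Gamma$ with $\Lambda^W$; see \cite{RZ} and \cite{Dis}. In the linear case we
normalize them as in \cite{RZ}. In the orthogonal case row $k$ stands for a
highest weight of $\g_k$ plus the half sum of the positive roots. Evaluation at
$v$ is a character $\chi_v$ of $\Gamma$, and $\chi_v=\chi_w$ if and only if
$w\in Wv$.

\begin{Definition*}
A \emph{Gelfand-Tsetlin module} is a finitely generated $U$-module $M$ which is
the direct sum of the generalized eigenspaces $M[\chi]$ of $\Gamma$. The
\emph{multiplicity} of $\chi$ is $\dim M[\chi]$, and the \emph{support} of $M$
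is the set of $\chi$ with $M[\chi]\neq0$.
\end{Definition*}

Suppose that a module $M$ is the direct sum of finite dimensional spaces
$M[\chi]$, with projections $p_\chi$, and put
$\tr_{M,\chi}(u)=\tr(p_\chi up_\chi)$ for $u\in U$. Given finitely many
characters, $M$ has a finite filtration each of whose factors is simple or has
none of them in its support. If $L_1,\dots,L_m$ are nonisomorphic simple modules
with finite multiplicities, then by the density theorem
$u\mapsto p_\chi up_\chi$ maps $U$ onto $\prod_i\End L_i[\chi]$. Thus the
nonzero functionals $\tr_{L,\chi}$ are linearly independent. For $L[\chi]\neq0$,
the number $[M:L]$ of factors isomorphic to $L$ is therefore determined by
\begin{equation}\label{E:mult}
  \tr_{M,\chi}=\sum_L[M:L]\,\tr_{L,\chi},
\end{equation}
and it depends neither on the filtration nor on $\chi$.

\para{The orthogonal formulas}\label{formulas}
The algebra $\so(n)$ is generated by the elements $I_k=E_{k+1,k}-E_{k,k+1}$ with
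$1\leq k<n$. For a step $\delta=\pm\delta^{k,j}$ put $m=x_{k,j}\pm\frac12$ and
\begin{equation}\label{E:c}
  c_\delta=\frac{\prod_i(m^2-x_{k+1,i}^2)\prod_i(m^2-x_{k-1,i}^2)}
  {\theta\,\prod_{i\neq j}(x_{k,j}^2-x_{k,i}^2)((x_{k,j}\pm1)^2-x_{k,i}^2)},
\end{equation}
where $\theta=1$ for even $k$ and $\theta=m^2x_{k,j}(x_{k,j}\pm1)$ for odd $k$.
Put $h_k=0$ for even $k$, and for odd $k$ put
\[
  h_k=\sqrt{-1}\;\frac{\prod_ix_{k+1,i}\prod_ix_{k-1,i}}
  {\prod_i(x_{k,i}^2-\frac14)}.
\]
The $h_k$ are $W$-invariant. Also $c_{\tau\delta}(\tau x)=c_\delta(x)$ for
$\tau\in W$, and $c_{-\delta}(x+\delta)=c_\delta(x)$.

Let $\mathcal C$ be the open convex cone of real tableaux such that
$x_{k+1,1}>x_{k,1}>x_{k+1,2}>x_{k,2}>\cdots$ for $2\leq k<n$, where the last
term of the chain, which lies in the even row, is taken in absolute value. A
\emph{pattern} is a point of $\mathcal C$ with even rows in $\ZZ$ and odd rows
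in $\frac12+\ZZ$, or the other way around. Far from the boundary of $\mathcal C$
we have $c_\delta<0$, and there we set
$a_\delta=\pm\frac12\sqrt{-c_\delta}$ for $\delta=\pm\delta^{k,j}$. Thus
\begin{equation}\label{E:updown}
  a_\delta(x)\,a_{-\delta}(x+\delta)=\tfrac14c_\delta(x).
\end{equation}

\begin{Theorem*}[\cite{GT2}; see {\cite[\S2.1]{Dis}} with $q=1$]
Each finite dimensional simple $\so(n)$-module has a basis $\{e_p\}$ indexed by
the patterns with a fixed top row, and all top rows of patterns occur. We have
$\gamma e_p=\gamma(p)e_p$ for $\gamma\in\Gamma$, and for $p$ far from the
boundary of $\mathcal C$
\[
  I_ke_p=h_k(p)e_p+\sum_\delta a_\delta(p)e_{p+\delta},
\]
the sum being over the steps in row $k$.
\end{Theorem*}

\para{The big module}\label{P:big}
We define a field $\FF\supset F$, and an $\FF$-linear action of $U$ on the
vector space $\V$ with $\FF$-basis $\{T(z)\mid z\in Z\}$.

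In the linear case $\FF=F$ and $\V$ is the big module of \cite{Zad,RZ}. Writing
$y=x+z$,
\begin{align*}
 E_{k,k+1}T(z)&=-\sum_i\frac{\prod_j(y_{k,i}-y_{k+1,j})}
   {\prod_{j\neq i}(y_{k,i}-y_{k,j})}\,T(z+\delta^{k,i}),\\
 E_{k+1,k}T(z)&=\sum_i\frac{\prod_j(y_{k,i}-y_{k-1,j})}
   {\prod_{j\neq i}(y_{k,i}-y_{k,j})}\,T(z-\delta^{k,i}).
\end{align*}
This action commutes with the diagonal action of $W$.

In the orthogonal case, consider the analytic functions defined on some
translate of $\mathcal C$, and identify two of them if they agree on a smaller
translate. They form a domain. Let $\FF$ be the field generated over $F$ by the
functions $a_\delta(x+z)$, and set
\[
  I_kT(z)=h_k(x+z)T(z)+\sum_\delta a_\delta(x+z)T(z+\delta).
\]
A function which is algebraic over $F$ and vanishes at all patterns in a
translate of $\mathcal C$ is zero, since these patterns are Zariski dense. So
every relation that holds in all the modules of Theorem \ref{formulas} holds in
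$\V$, and $\V$ is a $U$-module.

In both cases $\gamma T(z)=\gamma(x+z)T(z)$ for $\gamma\in\Gamma$, and each
$u\in U$ acts as
\[
  uT(z)=\sum_{y\in Z}u_y(x+z)\,T(z+y)
\]
with finitely many nonzero coefficients $u_y\in\FF$. The $T(z)$ have distinct
eigenvalues and every step has a nonzero coefficient, so $\V$ is simple over
$U\ot\FF$. It is also a faithful $U$-module. For $\gl(n)$ this is
\cite[Proposition 7.2]{FO10}. For $\so(n)$ it holds because the center acts
faithfully and every nonzero ideal of $U$ meets the center
\cite[Proposition 4.2.2]{Dix}.

\begin{Proposition*}
\begin{enumerate}[(a)]
\item For each $u\in U$ the diagonal coefficient $u_0$ lies in $K$.
\item The map $U\ot_\Gamma\FF\to\V$, $u\ot f\mapsto f\,uT(0)$, is an
isomorphism.
\end{enumerate}
\end{Proposition*}
\begin{proof}
(a) In the linear case this follows from equivariance. In the orthogonal case
let $u$ be a monomial in the $I_k$. Then $u_0$ is a sum over closed walks $\pi$
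in $Z$, in which a step contributes a translate of $a_\delta$ and a pause
contributes a translate of $h_k$. The group $W$ permutes these walks and fixes
the $h_k$. It is therefore enough to show that the product $a_\pi$ of the step
contributions is rational and satisfies $a_{\tau\pi}(\tau x)=a_\pi(x)$.

Consider the linear forms $x_{k,j}\pm x_{k+1,i}$, $x_{k,j}\pm x_{k,i}$ and, for
odd $k$, $x_{k,j}$. Up to sign, $c_\delta$ is a product over those forms $\ell$
with $\ell(\delta)\neq0$, and the factor belonging to $\ell$ depends only on
$\ell$ and on the unordered pair $\{\ell(x),\ell(x+\delta)\}$. Along a closed
walk each such pair occurs an even number of times. Hence $a_\pi^2$ is a square
in $F$, and $a_\pi\in F$. The symmetry of the $c_\delta$ gives
$a_{\tau\pi}(\tau x)=\pm a_\pi(x)$. Let $\bar c_{k,j}$ be the common leading
homogeneous term of the two functions $c_{\pm\delta^{k,j}}$, and suppose that
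$\pi$ uses each of the two steps $n_{k,j}$ times. Going to infinity inside
$\mathcal C$, we see that the leading term of $a_\pi$ is
$\prod(\bar c_{k,j}/4)^{n_{k,j}}$. This expression is $W$-equivariant, so the
sign is $+$.

(b) The map is onto because $\V$ is simple. Suppose $\sum f_i\,u_iT(0)=0$, where
the $u_i$ are right linearly independent over $\Gamma$ and the $f_i\in\FF$ are
not all zero. Then $\sum f_i\,(u'u_i)_0=0$ for every $u'\in U$. By (a) this
linear system has coefficients in $K$, so it has a nonzero solution $(\gamma_i)$
in $\Gamma$. The element $u=\sum u_i\gamma_i\neq0$ satisfies $(u'u)_0=0$ for all
$u'$. Since $\V$ is simple this forces $uT(0)=0$. Then all the $u_y$ vanish,
which contradicts faithfulness.
\end{proof}

\para{Galois orders}\label{P:galois}
A Galois ring over $\Gamma$ \cite{FO10}, and in particular a Galois order, is a
subring containing $\Gamma$ of some $(F'\#\mathcal M)^G$. Here $F'/K$ is a
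finite Galois extension with group $G$, and $\mathcal M$ is a monoid of
automorphisms of $F'$ normalized by $G$. Such a ring acts on $F'^G=K$, with
$\Gamma$ acting by multiplication. The following result is not needed later, but
it shows why the methods used for $\gl(n)$ do not carry over.

\begin{Proposition*}
For $n\geq4$ there is no action of $U(\so(n))$ on $K$ in which $\Gamma$ acts by
multiplication. Hence $U(\so(n))$ is not a Galois ring over $\Gamma$.
\end{Proposition*}
\begin{proof}
Suppose there is one. Let $\delta=\delta^{3,1}$ and $Y=\{0,\pm\delta\}$. If
$f_i,f_i'\in\Gamma$ satisfy $\sum f_i(x)f_i'(x+y)=0$ for all $y\in Y$, then
$\sum f_iI_3f_i'$ kills $\V$ and so is zero. Clearing denominators, the same
holds for operators on $K$ when $f_i,f_i'\in K$. Thus the functional
$f\ot f'\mapsto f\,I_3(f')$ on $F\ot_\CC K$ vanishes on the common kernel of the
three functionals $f\ot f'\mapsto f(x)f'(x+y)$, since this kernel is $W$-stable
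and hence defined over $K$. It follows that
\[
  I_3(f)=\sum_{y\in Y}b_y(x)f(x+y)\qquad(f\in K)
\]
with $b_y\in F$. By independence of characters the $b_y$ are unique, so
$b_{\tau y}(\tau x)=b_y(x)$ for $\tau\in W$.

Let $u=I_3\gamma I_3$ with $\gamma\in\Gamma$. Choose
$\gamma_i,\gamma_i'\in\Gamma$ such that $\sum\gamma_i(x)\gamma_i'(x+y)=0$ for
$y=\pm\delta,\pm2\delta$, while $q=\sum\gamma_i\gamma_i'$ is nonzero and
$qu_0\in\Gamma$. Faithfulness of $\V$ gives $\sum\gamma_iu\gamma_i'=qu_0$ in
$U$. Letting this identity act on $K$, we see that $u_0$ is also the coefficient
of the zero shift in the action of $u$ on $K$. As $\gamma$ is arbitrary,
\eqref{E:updown} yields $b_\delta(x)b_{-\delta}(x+\delta)=\frac14c_\delta(x)$.

Write $b_\delta=B(m)$ with $m=x_{3,1}+\frac12$, leaving the other variables
implicit. Equivariance under $W_3$ turns the last identity into
$B(m)B(-m)=\frac14c_\delta$. Now $B$ is fixed by the element of $W_4$ that
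changes the signs of both $x_{4,1}$ and $x_{4,2}$. So $B(m)$ has the same order
along $m=x_{4,1}$ as along $m=-x_{4,1}$, and $B(m)B(-m)$ has even order along
$m=x_{4,1}$. But $c_\delta$ has a simple zero there.
\end{proof}

\section{Freeness over the Gelfand-Tsetlin subalgebra}\label{S:free}

\para{The nilfiber}\label{L:nil}
Let $G_k$ be $GL(k)$ or $SO(k)$, and let $\B_k$ be its flag variety. We identify
$\g_k^*$ with $\g_k$ by the trace form, so that restriction to $\g_l$ sends a
matrix $\eta$ to its top left corner $\eta_l$. Then $T^*\B_k$ is the variety of
pairs $(\mathfrak b,\eta)$ with $\eta\in[\mathfrak b,\mathfrak b]$. Put
\[
  \N_k=\{(\mathfrak b,\eta)\in T^*\B_k\mid
  \eta_l\text{ is nilpotent for all }l\leq k\}.
\]

\begin{Lemma*}
We have $\dim\N_n\leq\dim\B_n$.
\end{Lemma*}
\begin{proof}
Say that a differential form vanishes on a subset if its pullback is zero under
every morphism from a smooth variety with image in that subset. We show by
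induction that the Liouville form $\lambda_k$ of $T^*\B_k$ vanishes on $\N_k$.
This is clear for $k=1$.

Branching from $G_k$ to $G_{k-1}$ is multiplicity free. Hence a Borel subgroup
of $G_{k-1}$ has an open orbit on $\B_k$ \cite{VK}, and then finitely many
orbits \cite{Bri,Vin}. So $G_{k-1}$ has finitely many orbits on
$\B_k\times\B_{k-1}$. The zero fiber of the corresponding moment map,
\[
  Y=\{((\mathfrak b,\eta),(\mathfrak b',\eta'))\in T^*\B_k\times T^*\B_{k-1}
  \mid\eta_{k-1}+\eta'=0\},
\]
is the union of their conormal bundles, and therefore
$\lambda_k+\lambda_{k-1}$ vanishes on $Y$. By induction $\lambda_k$ vanishes on
$Y\cap(T^*\B_k\times\N_{k-1})$. This set maps onto $\N_k$, so by generic
smoothness $\lambda_k$ vanishes on $\N_k$. Thus $\N_n$ is isotropic for the
symplectic form $d\lambda_n$.
\end{proof}

\para{Freeness and finite length}\label{P:free}
For each tableau $v$ put $M(v)=U/U\ker\chi_v$. In the linear case part (a) below
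is Ovsienko's theorem \cite{Ov03}.

\begin{Proposition*}
\begin{enumerate}[(a)]
\item The algebra $U$ is free as a left and as a right $\Gamma$-module.
\item The module $M(v)$ has finite length.
\end{enumerate}
\end{Proposition*}
\begin{proof}
Choose generators $\gamma_{k,1},\dots,\gamma_{k,r_k}$ of $\Gamma_k$ whose
symbols $f_{k,i}$ are basic homogeneous invariants of $\g_k$. The common zero
set of all the $f_{k,i}$ is the image of $\N_n$ in $\g_n$. By Lemma \ref{L:nil}
its codimension is at least $\dim\g_n-\dim\B_n=\sum_{k\leq n}r_k$, which is the
number of equations. So the $f_{k,i}$ form a regular sequence, and $S(\g_n)$ has
a homogeneous basis over $\CC[f_{k,i}]$. Any lift of it is a basis of $U$ over
$\Gamma$ on either side.

The module $M(v)$ has a central character. By \cite{BB} there is a sheaf
$\mathcal D$ of twisted differential operators on $\B_n$ such that taking global
sections is exact, sends simple $\mathcal D$-modules to simple modules or to
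zero, and sends $\mathcal M=\mathcal D/\mathcal D\ker\chi_v$ to $M(v)$. The
elements $\gamma_{k,i}-\gamma_{k,i}(v)$ kill the generator of $\mathcal M$, so
its characteristic variety lies in $\N_n$. Hence $\mathcal M$ is holonomic and
has finite length, and (b) follows.
\end{proof}

\section{Singular GT modules}\label{S:singular}

\para{Lattices}\label{lattices}
Fix a tableau $v$. For a character $\chi$ of $\Gamma$ put
\[
  O_\chi=\{y\in v+Z\mid\chi_y=\chi\}.
\]
This set is empty or is an orbit of $W_v$. Let $\V_\chi\subset\V$ be the span of
the $T(z)$ with $v+z\in O_\chi$, and let $p_\chi$ be the projection onto
$\V_\chi$ along the other basis vectors.

\begin{Definition*}
A \emph{lattice at $v$} is a $U$-stable free $\Lambda_v$-submodule
$\LL\subset\V$ such that $\LL\ot_{\Lambda_v}\FF=\V$. Its \emph{fiber} is the
$U$-module $\LL\ot_{\Lambda_v}\CC$, where $\Lambda_v\to\CC$ is evaluation at
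$v$.
\end{Definition*}

\begin{Example*}
By Propositions \ref{P:big}(b) and \ref{P:free}(a), $U\ot_\Gamma\Lambda_v$ is a
lattice at $v$, for every $v$. Its fiber is $M(v)$.

In the linear case let $v$ be fully critical in the sense of \cite{RZ}. That
article constructs a $U$-stable free module $L_\eta\subset\V$ of derived
tableaux over a ring $B_\eta\subset\Lambda_v$, whose basis is also an $F$-basis
of $\V$. Thus $L_\eta\ot_{B_\eta}\Lambda_v$ is a lattice at $v$. Its fiber is
$V(T(v))$ by definition.
\end{Example*}

\begin{Theorem}\label{T:universal}
Let $\g_n$ be $\gl(n)$ or $\so(n)$ and let $v$ be any tableau. Let $V$ be the
fiber of a lattice at $v$, for instance $M(v)$ or the module $V(T(v))$ of
\cite{RZ}.
\begin{enumerate}[(a)]
\item $V$ is a GT module of finite length, and $\dim V[\chi]=|O_\chi|$ for every
$\chi$. In particular its support is $\{\chi_{v+z}\mid z\in Z\}$.
\item The composition multiplicities $[V:L]$ depend only on the coset $v+Z$.
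\item A simple GT module is a subquotient of $V$ if and only if its support
meets that of $V$.
\end{enumerate}
Consequently $\sum_L\dim L[\chi_v]\leq|O_{\chi_v}|\leq|W_v|$, the sum being over
the isomorphism classes of simple GT modules.
\end{Theorem}
\begin{proof}
Let $\LL$ be the lattice. The algebra $\Gamma\ot\Lambda_v$ acts on $T(z)$
through the homomorphism to $\Lambda_v$ given by $\gamma\mapsto\gamma(x+z)$. If
$\chi_{v+z}\neq\chi_{v+z'}$ then $\gamma(x+z)-\gamma(x+z')$ is a unit for some
$\gamma$, so the two homomorphisms have comaximal kernels. By the Chinese
remainder theorem, on any finite set of basis vectors $p_\chi$ agrees with an
element of $\Gamma\ot\Lambda_v$. Hence
\[
  \LL=\bigoplus_\chi\LL_\chi,\qquad\text{where }\LL_\chi=\LL\cap\V_\chi.
\]
Each $\LL_\chi$ is projective over a local ring, so it is free, and its rank is
$|O_\chi|$. It is killed by $\prod_{v+z\in O_\chi}(\gamma-\gamma(x+z))$ for all
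$\gamma\in\Gamma$. Therefore its fiber is $V[\chi]$, which gives the formula for
the multiplicities.

The trace of $p_\chi up_\chi$ on $\LL_\chi$ lies in $\Lambda_v$, and it can be
computed in the basis $\{T(z)\}$ of $\V_\chi$. So, as a rational function of the
tableau $\xi$, the sum below is regular at $\xi=0$, and
\begin{equation}\label{E:trace}
  \tr_{V,\chi}(u)=\Big(\sum_{y\in O_\chi}u_0(y+\xi)\Big)\Big|_{\xi=0}.
\end{equation}
The right hand side depends only on $v+Z$. By \eqref{E:mult} so do the numbers
$[V:L]$. In particular they equal $[M(v):L]$, and Proposition \ref{P:free}(b)
shows that $V$ has finite length. This proves (a) and (b).

Let $L$ be a simple GT module with $L[\chi_{v+z}]\neq0$. It contains an
eigenvector of character $\chi_{v+z}$, so it is a quotient of $M(v+z)$. Then
$[V:L]=[M(v+z):L]>0$ by (b). The converse in (c) is clear, and the last
assertion follows from (a) and (c).
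\end{proof}

\section{Multiplicities of simple orthogonal modules}\label{S:bounds}
In the linear case some simple subquotient of $V(T(v))$ has a multiplicity equal
to $|W_v|$ \cite{FGRZ}. From now on we are in the orthogonal case.

\para{The graph of a tableau}\label{graph}
Fix $v$. Two positions $p,q$ in the same row $k<n$ belong to the same
\emph{class} if $v_p\equiv\pm v_q$ modulo $\ZZ$. A class is \emph{special} if
its entries lie in $\frac12\ZZ$, and then its \emph{type} is the parity of
$2v_p+k$. Special classes in consecutive rows have the same type exactly when
their entries differ by elements of $\frac12+\ZZ$. An even row is \emph{mixed}
if it contains two special classes. In each special class of an even row we set
aside one position, which we call \emph{spare}.

\begin{Definition*}
The vertices of the graph $\G(v)$ are the positions in special classes that are
not spare. Two vertices are adjacent if they lie in consecutive rows and have
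the same type. Let $\alpha(v)$ be the largest size of an independent set of
$\G(v)$, let $\nu(v)$ be the largest size of a matching, and let $e(v)$ be the
number of mixed rows. Put
\[
  b(v)=2^{\alpha(v)}\prod_C|C|!\,,
\]
the product being over all classes.
\end{Definition*}

These numbers depend only on the rows $k<n$ of $v$ modulo $\ZZ$. An element of
$W_v$ permutes each class. On a class that is not special its signs are
determined by the permutation and have product $1$. On the special classes they
are arbitrary, subject to one parity condition in each even row. So if $\G(v)$
has $N$ vertices then $|W_v|=2^{N+e(v)}\prod_C|C|!$. The graph is bipartite, so
$N=\alpha(v)+\nu(v)$ by K\H onig's theorem, and
\begin{equation}\label{E:b}
  b(v)=|W_v|/2^{\nu(v)+e(v)}.
\end{equation}

\begin{Example*}
Put $Q_n=|W'|$. If all the entries of $v$ are integers then $\G(v)$ has no
edges, no row is mixed, and $b(v)=Q_n$.

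Call $v$ \emph{integral} if it is congruent to a pattern modulo integers. Then
$W_v=W'$, no row is mixed, and row $k$ contains $\lfloor(k-1)/2\rfloor$
vertices, all of one type. The rows $n-2,n-4,\dots$ cover all the edges, and
each of them can be matched into the row above. Hence $\nu(v)=\binom m2$ with
$m=\lfloor(n-1)/2\rfloor$, and we get the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & 4 & 5 & 6 & 7 & 8\\ \hline
$Q_n$ & 2 & 8 & 64 & 1536 & 73728\\ \hline
$b(v)$ for integral $v$ & 2 & 4 & 32 & 192 & 9216\\ \hline
\end{tabular}
\end{center}
\end{Example*}

\para{The upper bound}\label{P:upper}
Write $\nu=\nu(v)$ and $e=e(v)$.

\begin{Proposition*}
Let $L$ be a composition factor of $M(v)$. Then $2^\nu$ divides $[M(v):L]$, and
$\dim L[\chi]\leq|O_\chi|/2^{\nu+e}$ for every $\chi$.
\end{Proposition*}
\begin{proof}
Fix $\chi$ in the support of $L$, and a matching of $\G(v)$ with $\nu$ edges.

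\emph{Step 1: deformation.}
Let $\Xi$ be the vector space of tableaux $\xi$ such that $\xi_p=\xi_q$ for each
matched pair $(p,q)$, and such that $\xi$ vanishes at the two spare positions of
each mixed row. Let $\Bbbk$ be the field of Puiseux series in $t$, with
valuation ring $R$. Choose a generic point $\xi$ of $\Xi$ with entries in
$t\CC[[t]]$. For $y\in v+Z$ the tableau $y+\xi$ is regular, and no denominator
of any $c_\delta$ or $h_k$ vanishes at it. So the functions $c_\delta(x+z)$ and
$h_k(x+z)$ lie in the local ring of $\Lambda$ along $v+\Xi$, and the
$a_\delta(x+z)$ are integral over that ring. As $\Bbbk$ is algebraically closed,
evaluation at $v+\xi$ extends to all these coefficients. We obtain a
$U\ot\Bbbk$-module $\V^\xi$, whose basis we write as $\{T_y\mid y\in v+Z\}$. Let
$\V^\xi_\chi$ be the span of the $T_y$ with $y\in O_\chi$.

Let $A$ be the free $\CC$-algebra on the set $U$, with $u$ acting as
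$p_\chi up_\chi$, and let $\LL=U\ot_\Gamma\Lambda_v$. The $A$-modules
$\V^\xi_\chi$ and $\LL_\chi\ot_{\Lambda_v}\Bbbk$ have the same traces, since in
both cases these are the values at $v+\xi$ of the traces on $\V_\chi$. So they
have the same composition factors over $A\ot\Bbbk$. A composition series of the
second module meets $\LL_\chi\ot_{\Lambda_v}R$ in a flag of direct summands,
which reduces to a filtration of $M(v)[\chi]$. By \ref{traces}, the composition
factors of the $A$-module $M(v)[\chi]$ are the nonzero spaces $L'[\chi]$, with
$L'$ a composition factor of $M(v)$. We conclude that:
\begin{enumerate}[(i)]
\item $\dim L[\chi]$ is at most the largest dimension of a composition factor of
$\V_\chi^\xi$;
\item the trace of $p_\chi up_\chi$ on a subquotient of $\V^\xi_\chi$ lies in
$R$, and as a function of $u$ it reduces to an integer combination of the
$\tr_{L',\chi}$.
\end{enumerate}

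\emph{Step 2: splitting.}
For $y\in v+Z$ and a matched pair $(p,q)$, the number $y_p-y_q$ lies in
$\frac12+\ZZ$. Let $\epsilon(y)\in\{\pm\}^\nu$ be the list of the signs of these
numbers. A step that changes one of these signs takes $y_p-y_q$ from
$\pm\frac12$ to $\mp\frac12$. Since $\xi_p=\xi_q$, a factor in the numerator of
\eqref{E:c} then vanishes at $y+\xi$, and the step has coefficient zero. So
$\V^\xi$ is a direct sum of submodules indexed by $\epsilon\in\{\pm\}^\nu$. Let
$O_\chi^\epsilon$ be the corresponding parts of $O_\chi$.

Given a matched pair $(p,q)$, one of the two positions lies in an even row. Let
$r$ be the spare position of its class. Changing the signs at $p$, $q$ and $r$
is an element $\tau\in W_v$. It preserves $\Xi$, and it reverses the sign of
$y_p-y_q$ and no other entry of $\epsilon(y)$. These elements permute the sets
$O^\epsilon_\chi$ transitively, so $|O_\chi^\epsilon|=|O_\chi|/2^\nu$.

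\emph{Step 3: divisibility.}
The trace of $p_\chi up_\chi$ on the summand $\epsilon$ is
$\theta_\epsilon=\sum_{y\in O_\chi^\epsilon}u_0(y+\xi)$, a rational function on
$\Xi$. It is a sum of eigenvalues of an operator whose characteristic polynomial
has coefficients in the local ring of $\Xi$ at $0$. That ring is integrally
closed, so $\theta_\epsilon$ is regular at $0$. Since $u_0$ is $W$-invariant,
$\theta_{\tau\epsilon}(\tau\xi)=\theta_\epsilon(\xi)$, and so
$\theta_\epsilon(0)$ does not depend on $\epsilon$. Now \eqref{E:trace} gives
$\tr_{M(v),\chi}(u)=2^\nu\theta_\epsilon(0)$. By (ii) and \eqref{E:mult},
$2^\nu$ divides $[M(v):L]$.

\emph{Step 4: mixed rows.}
For a mixed row $k$ let $\omega_k\in W_v$ change the signs at its two spare
positions. These elements generate a group $\Omega$ of order $2^e$. It acts
freely on each $O_\chi^\epsilon$, because one of the two entries lies in
$\frac12+\ZZ$. As $\xi$ is generic in $\Xi$, the tableaux $y+\xi$ and $y'+\xi$
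are $W$-conjugate only if $y'\in\Omega y$. So the eigenspaces of $\Gamma$ in
$\V^\xi$ are spanned by the $\Omega$-orbits of basis vectors.

Let $\pi$ be the projection onto the eigenspace containing $T_y$, where
$y\in O_\chi$. On any finite set of basis vectors, $\pi$ and $p_\chi$ agree with
elements of $\Gamma\ot\Bbbk$. Hence $\mathcal E=\pi(U\ot\Bbbk)\pi$ is an
algebra, equal to the image of $\pi(A\ot\Bbbk)\pi$. We claim that it is
commutative.

For each mixed row $k$ choose a walk from $y$ to $\omega_ky$ that uses only
steps at the two spare positions of that row. Its steps have nonzero
coefficients, since $\xi$ has no zero entries in odd rows. Let $u_k$ be a
product of copies of $I_k$, one for each step, each followed by an element of
$\Gamma_k\ot\Bbbk$ that selects the character of the next point of the walk. By
Lemma \ref{L:steps}, $u_kT_{y'}$ is a nonzero multiple of $T_{\omega_ky'}$ for
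all $y'\in\Omega y$. The $u_k$ commute with each other, because for distinct
even $k$ and $l$ the element $I_k$ commutes with $I_l$ and with $\Gamma_l$.
Taking products we get commuting invertible elements $u_\omega\in\mathcal E$,
with $u_\omega$ sending each $T_{y'}$ to a multiple of $T_{\omega y'}$. By
Proposition \ref{P:big}(a), every element of $\mathcal E$ has a matrix with
constant diagonal. Applying this to $Xu_\omega^{-1}$ for all $\omega$, we see
that any $X\in\mathcal E$ is a linear combination of the $u_\omega$. This proves
the claim.

It follows that in a composition factor of $\V_\chi^\xi$ the eigenspaces of
$\Gamma$ have dimension at most $1$. Such a factor comes from a single
$\epsilon$, so its dimension is at most $|O^\epsilon_\chi|/2^e$. By (i) the
proof is complete.
\end{proof}

\para{The lower bound}\label{P:lower}
We now construct a character at which the previous bound is attained.

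\begin{Proposition*}
Suppose that each entry of the top row of $v$ that lies in $\frac12\ZZ$ has
absolute value at least $n$. Then there is $w\in v+Z$ such that
$\dim L[\chi_w]\geq b(v)$ for every simple GT module $L$ with
$L[\chi_w]\neq0$.
\end{Proposition*}
\begin{proof}
\emph{Step 1: the tableau.}
Conjugation by a diagonal matrix with entries $\pm1$ preserves $\Gamma$. It
changes the sign of one entry in each even row whose corner has determinant
$-1$, and these determinants can be prescribed freely. Using these automorphisms
and $W$, we may assume that the entries of each class are congruent modulo
$\ZZ$.

Vertices in one class have the same neighbors. So a largest independent set of
$\G(v)$ consists of all the vertices in some family $S$ of special classes, each
of which contains a vertex. Two classes of $S$ in consecutive rows have
different types. Define $w$ on a class $C$ of size $a$ as follows.
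\begin{itemize}
\item If $C\in S$, its entries are $a-\frac12,\dots,\frac12$ if they are not
integers. If they are integers, they are $a,\dots,1$ in an odd row and
$a-1,\dots,0$ in an even row.
\item If $C\notin S$, its entries are $y_C+a,\dots,y_C+1$. The real parts of the
$y_C$ are chosen to exceed $2n+\max_i|v_{n,i}|$ and to differ from each other by
more than $2n$.
\end{itemize}
The tableau $w$ is regular. Let $\bar P\subset W_v$ be the product of the
symmetric groups of the classes $C\notin S$ and of the Weyl groups of the
classes $C\in S$, of type $B_a$ in odd rows and of type $D_a$ in even rows. Then
$|\bar P|=b(v)$. Let $P$ be the group of affine maps $s(y)=w+\bar s(y-w)$ with
$\bar s\in\bar P$.

Put $\chi=\chi_w$. From now on we use $w$ as the base point in \ref{lattices},
and we let $\LL=U\ot_\Gamma\Lambda_w$. A simple module $L$ as in the statement
is a quotient of $M(w)$. We will apply Lemma \ref{L:dd} to $P$ and $L[\chi]$.

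\emph{Step 2: the action of $\Lambda_w$.}
If $w+z\in O_\chi$ then $w+z=\tau w$ for a unique $\tau\in W'$. For
$f\in\Lambda_w$, let $\tilde f$ be the operator on $\V_\chi$ that multiplies
$T(z)$ by $f(\tau^{-1}(x+z))$. If $f\in\Lambda^{W'}$ then $\tilde f$ lies in the
image $\mathcal A$ of $\Gamma\ot\Lambda_w$, since $\Lambda^{W'}$ is generated by
$\Gamma$ and the variables of the top row. The $\Lambda_w$-algebra $\mathcal A'$
generated by all the $\tilde f$ is finite over $\Lambda_w$ and local, and so is
$\mathcal A$. Since $w$ is regular, the maximal ideal of $\Lambda_w$ is
generated by elements of $\Lambda^{W'}$. Hence the maximal ideal of
$\mathcal A'$ is generated by that of $\mathcal A$, and
$\mathcal A'=\mathcal A$ by Nakayama's lemma. Thus $f\mapsto\tilde f$ makes
$L[\chi]$ a $\Lambda_w$-module.

\emph{Step 3: an operator for each simple reflection.}
Let $\bar s$ be a simple reflection of $\bar P$, acting on a class $C$ in row
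$k$. We construct an operator $X$ on $\V_\chi$, which is a product of copies of
$I_k$ and projections, such that for $w+z=\tau w$ and $w+z'=\tau\bar sw$
\begin{equation}\label{E:X}
  XT(z)\in g(\tau^{-1}(x+z))\,T(z)+\FF\,T(z'),
  \qquad\text{with }g\ell_s\text{ a unit of }\Lambda_w.
\end{equation}

Suppose first that $k$ is odd and $\bar s$ changes the sign of the entry
$\frac12$. Take $X=p_\chi I_kp_\chi$. The only step in row $k$ from $w$ that
stays in $Ww$ leads to $\bar sw$, so $X$ has the form \eqref{E:X} with $g=h_k$.
The denominator of $h_k$ has exactly one linear factor that vanishes at $w$,
namely $\ell_s$. The numerator does not vanish: a zero entry in row $k\pm1$
would lie in the top row or in a class of $S$ of the same type as $C$, and both
are excluded.

In the remaining cases we take a walk $w=w^0,\dots,w^r$ in the positions of $C$,
with $r\leq2$. If $\bar s$ is a transposition of adjacent entries, raise the
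smaller one by $1$. Otherwise lower the last entry of $C$ until the tableau is
fixed by $\bar s$. This last walk is $1\to0$ in an odd row, and it is $0\to-1$
or $\frac12\to-\frac12\to-\frac32$ in an even row. The tableaux
$w^0,\dots,w^{r-1}$ are regular, and the stabilizer of $w^r$ in $W'$ is
$\{1,\bar s\}$. With $p_i=p_{\chi_{w^i}}$, put
\[
  X=p_0I_kp_1\cdots p_{r-1}I_k\,p_r\,I_kp_{r-1}\cdots p_1I_kp_0 .
\]
The term $h_k$ does not contribute: it is zero for even $k$, while for odd $k$
we have $r=1$ and $\chi_{w^1}\neq\chi_{w^0}$. By Lemma \ref{L:steps}, a walk
from $w$ that survives the projections must follow $w^1,\dots,w^r$. By the same
lemma, if $\sigma w^{r-1}$ with $\sigma\in W'$ is one step away from $w^r$ then
$\sigma$ fixes $w^r$. So the walk returns either along the $w^i$ or along the
$\bar sw^i$. Using \eqref{E:updown} and the symmetry of the $c_\delta$, we find
that $X$ has the form \eqref{E:X} with
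\[
  g(x)=\prod_{i=0}^{r-1}\tfrac14\,c_{w^{i+1}-w^i}(x+w^i-w).
\]
Exactly one linear factor of the denominators vanishes at $x=w$. It comes from
the last step, and it is proportional to $\ell_s$. A numerator vanishes only if
the midpoint $m$ of a step equals, up to sign, an entry of row $k\pm1$. For
$C\notin S$ this is excluded by the choice of the $y_C$. For $C\in S$ we have
$|m|\leq n/2$, so such an entry would lie in the top row or in a class of $S$ of
the same type as $C$. Again both are excluded, and \eqref{E:X} is proved.

\emph{Step 4: conclusion.}
In the notation of \eqref{E:X}, put $y=\tau^{-1}(x+z)$. Then
$(\tau\bar s)^{-1}(x+z')=s(y)$. So the terms in $T(z')$ cancel in
$(X\tilde f-\widetilde{sf}X)T(z)$, and
\[
  X\tilde f-\widetilde{sf}\,X=\widetilde{g\ell_s}\;\widetilde{\partial_sf}
  \qquad(f\in\Lambda_w).
\]
The operator $X$ preserves $\LL_\chi$ and induces an operator on $L[\chi]$. The
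operators $X_s=\widetilde{g\ell_s}^{\,-1}X$ satisfy the hypothesis of Lemma
\ref{L:dd}, so $\dim L[\chi]\geq|P|=b(v)$.
\end{proof}

\begin{Theorem}\label{T:optimal}
Let $v$ be any tableau for $\so(n)$.
\begin{enumerate}[(a)]
\item Every composition multiplicity of $M(v)$ is divisible by $2^{\nu(v)}$.
Hence $\sum_L\dim L[\chi_v]\leq|W_v|/2^{\nu(v)}$, the sum being over the
isomorphism classes of simple GT modules.
\item The maximum of $\dim L[\chi_w]$, over all simple GT modules $L$ and all
tableaux $w$ congruent to $v$ modulo integers, is exactly $b(v)$.
\item If the entries of the top row of $v$ that lie in $\frac12\ZZ$ have
absolute value at least $n$, then this maximum is attained by a composition
factor of $M(v)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Part (a) follows from Proposition \ref{P:upper} and Theorem \ref{T:universal}.
If $w$ is congruent to $v$ then $b(w)=b(v)$, and every simple GT module with
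$\chi_w$ in its support is a quotient of $M(w)$. So Proposition \ref{P:upper}
and \eqref{E:b} give $\dim L[\chi_w]\leq b(v)$. Part (c) now follows from
Proposition \ref{P:lower} and Theorem \ref{T:universal}. The hypothesis of (c)
can always be arranged by adding integers to the top row, which proves (b).
\end{proof}

Combining the theorem with Example \ref{graph} we obtain the following.

\begin{Corollary*}
The largest multiplicity in a simple GT module of $\so(n)$ is $Q_n$. The largest
multiplicity of an integral character in such a module is $Q_n/2^{\binom m2}$,
where $m=\lfloor(n-1)/2\rfloor$.
\end{Corollary*}

\begin{Remark}
Some condition on the top row is needed in part (c). Take $n=4$, top row $(0,0)$
and $v_{3,1}=\frac12$, so that $b(v)=2$. Run Step 1 of the proof of Proposition
\ref{P:upper} with $\Xi$ defined by $\xi_{3,1}=\xi_{4,1}$. Then $\V^\xi$ splits
according to the sign of $y_{3,1}$, and all the composition factors of $M(v)$
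have multiplicities at most $1$. Thus $b(v)$ is the best bound that depends only
on $v$ modulo integers. For a fixed top row that violates the condition in (c)
it remains an upper bound, but we have not determined the exact maximum.
\end{Remark}

\begin{thebibliography}{KTWWY19}
\bibitem[BB81]{BB} A. Beilinson and J. Bernstein, \emph{Localisation de
$\g$-modules}, C. R. Acad. Sci. Paris \textbf{292} (1981), 15--18.
\bibitem[BDFRT22]{BDFRT} A. Braverman, G. Dhillon, M. Finkelberg, S. Raskin and
R. Travkin, \emph{Coulomb branches of noncotangent type}, preprint (2022).
\bibitem[Bri86]{Bri} M. Brion, \emph{Quelques propri\'et\'es des espaces
homog\`enes sph\'eriques}, Manuscripta Math. \textbf{55} (1986), 191--198.
\bibitem[CE18]{CE} M. Colarusso and S. Evens, \emph{The complex orthogonal
Gelfand-Zeitlin system}, arXiv:1808.04424.
\bibitem[CG97]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and
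complex geometry}, Birkh\"auser, 1997.
\bibitem[DFO94]{DFO} Yu. Drozd, V. Futorny and S. Ovsienko,
\emph{Harish-Chandra subalgebras and Gelfand-Zetlin modules}, in: Finite
dimensional algebras and related topics, Kluwer, 1994, 79--93.
\bibitem[Dis22]{Dis} J. Disch, \emph{Generic Gelfand-Tsetlin modules of
quantized and classical orthogonal algebras}, arXiv:2202.13488.
\bibitem[Dix96]{Dix} J. Dixmier, \emph{Enveloping algebras}, Amer. Math. Soc.,
1996.
\bibitem[EMV20]{EMV} N. Early, V. Mazorchuk and E. Vishnyakova, \emph{Canonical
Gelfand-Zeitlin modules over orthogonal Gelfand-Zeitlin algebras}, Int. Math.
Res. Not. (2020).
\bibitem[FGR16]{FGR} V. Futorny, D. Grantcharov and L. E. Ram\'irez,
\emph{Singular Gelfand-Tsetlin modules of $\gl(n)$}, Adv. Math. \textbf{290}
(2016), 453--482.
\bibitem[FGRZ18]{FGRZ} V. Futorny, D. Grantcharov, L. E. Ram\'irez and
P. Zadunaisky, \emph{Bounds of Gelfand-Tsetlin multiplicities and tableaux
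realizations of Verma modules}, arXiv:1811.07992.
\bibitem[FO10]{FO10} V. Futorny and S. Ovsienko, \emph{Galois orders in skew
monoid rings}, J. Algebra \textbf{324} (2010), 598--630.
\bibitem[FO14]{FO14} V. Futorny and S. Ovsienko, \emph{Fibers of characters in
Gelfand-Tsetlin categories}, Trans. Amer. Math. Soc. \textbf{366} (2014),
4173--4208.
\bibitem[GT50a]{GT1} I. Gelfand and M. Tsetlin, \emph{Finite-dimensional
representations of the group of unimodular matrices}, Dokl. Akad. Nauk SSSR
\textbf{71} (1950), 825--828.
\bibitem[GT50b]{GT2} I. Gelfand and M. Tsetlin, \emph{Finite-dimensional
representations of groups of orthogonal matrices}, Dokl. Akad. Nauk SSSR
\textbf{71} (1950), 1017--1020.
\bibitem[Hil82]{Hil} H. Hiller, \emph{Geometry of Coxeter groups}, Pitman, 1982.
\bibitem[KTWWY19]{KTWWY} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes and
O. Yacobi, \emph{On category $\mathcal O$ for affine Grassmannian slices and
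categorified tensor products}, Proc. London Math. Soc. \textbf{119} (2019),
1179--1233.
\bibitem[Maz01]{Maz} V. Mazorchuk, \emph{On Gelfand-Zetlin modules over
orthogonal Lie algebras}, Algebra Colloq. \textbf{8} (2001), 345--360.
\bibitem[Ovs02]{Ov02} S. Ovsienko, \emph{Finiteness statements for
Gelfand-Zetlin modules}, in: Third International Algebraic Conference in the
Ukraine, Kiev, 2002, 323--338.
\bibitem[Ovs03]{Ov03} S. Ovsienko, \emph{Strongly nilpotent matrices and
Gelfand-Zetlin modules}, Linear Algebra Appl. \textbf{365} (2003), 349--367.
\bibitem[RZ17]{RZ} L. E. Ram\'irez and P. Zadunaisky, \emph{Gelfand-Tsetlin
modules over $\gl(n)$ with arbitrary characters}, arXiv:1705.10731.
\bibitem[SSoX26]{SSoX} Y. Shen, L. Song and R. Xiong, \emph{On weight modules
over truncated shifted iYangians}, arXiv:2607.27596.
\bibitem[SSuX26]{SSuX} Y. Shen, C. Su and R. Xiong, \emph{Quantized Coulomb
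branches of separated cotangent type and orthosymplectic quivers},
arXiv:2608.16091.
\bibitem[SW20]{SW} T. Silverthorne and B. Webster, \emph{Gelfand-Tsetlin
modules: canonicity and calculations}, arXiv:2011.06029.
\bibitem[Tel22]{Tel} C. Teleman, \emph{Coulomb branches for quaternionic
representations}, preprint (2022).
\bibitem[Vin86]{Vin} E. Vinberg, \emph{Complexity of actions of reductive
groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.
\bibitem[VK78]{VK} E. Vinberg and B. Kimelfeld, \emph{Homogeneous domains on
flag manifolds and spherical subgroups of semisimple Lie groups}, Funct. Anal.
Appl. \textbf{12} (1978), 168--174.
\bibitem[Web19]{Web} B. Webster, \emph{Gelfand-Tsetlin modules in the Coulomb
context}, arXiv:1904.05415.
\bibitem[Zad17]{Zad} P. Zadunaisky, \emph{A new way to construct $1$-singular
Gelfand-Tsetlin modules}, Algebra Discrete Math. \textbf{23} (2017), 180--193.
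\end{thebibliography}

\end{document}
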